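# Zigzag tilings and k-clumped permutations for every k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that generic tilings of a rectangle by rectangles are in bijection with 2-clumped permutations. We extend this theorem to k-clumped permutations for every k ≥ 1, replacing rectangles by staircase polygons with ⌈k/2⌉ steps. We then count these objects by quadrant walks. This gives their growth rate and critical exponent for every k, shows that their generating function is not D-finite for any k ≥ 2, and proves Reading's conjecture on descents.

## 1. Introduction

### Previous results

Consider two adjacent entries of a permutation π ∈ Sₙ. A *clump* of this pair is a maximal nonempty interval of values that lie strictly between the two entries and all occur on the same side of the pair. The permutation is *k-clumped* if every descent has at most k clumps.

Let $\equiv_k$ be the equivalence relation generated by swapping adjacent entries that have more than k clumps. We use the following theorem of Reading ([R05, Theorem 9.3], as specialized in [R12, Section 2]).

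> The relation $\equiv_k$ is a lattice congruence of the weak order. Each class contains exactly one k-clumped permutation, namely its minimum.

Tiling models are known for two values of k.

- **k = 1.** The classes correspond to weak rectangulations, also called mosaic floorplans (Law and Reading [LR]; see also [ABP]). They are counted by the Baxter numbers [CGHK].
- **k = 2.** The classes correspond to generic, or strong, rectangulations. This is the main theorem of [R12].

Later work described the cover relations for k = 2 [M], simplified both bijections and restricted them to guillotine rectangulations [ACFF], and described the two associated polytopes [CP]. Fusy, Narmanli and Schaeffer [FNS] proved that the number of generic rectangulations is asymptotic to $c\,(27/2)^n n^{-1-\pi/\arccos(7/8)}$, and deduced that the generating function is not D-finite.

For k ≥ 3 there is the encoding by arc diagrams [R15], which applies to every congruence. To my knowledge, no tiling model and no growth rate were known for any k ≥ 3, and the descent conjecture [R12, Conjecture 5.4] was open.

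### New results

A *staircase* is a polygonal path that moves only south (S) and east (E). An *m-zigzag* is a polygon bounded by two staircases that have the same endpoints and no other common point:

- a *lower path*, whose 2m sides have directions (SE)ᵐ;
- an *upper path*, whose 2m sides have directions (ES)ᵐ.

Side lengths are arbitrary. The common endpoints are the *NW tip* and the *SE tip*. We number the lower sides, and also the upper sides, 1, …, 2m starting from the NW tip. A 1-zigzag is a rectangle and a 2-zigzag is a Z-shaped octagon.

An *m-tiling* of size n is a tiling of an m-zigzag, the *frame*, by n m-zigzags. Here is a 2-tiling of size 2.

```
+-----------+
|           |
+-----+     +-----+
|     |           |
+--+  +-----------+
   |              |
   +--------------+
```

A *wall* is a maximal segment in the union of the tile boundaries. The tiling is *generic* if no two walls cross, that is, share a point interior to both.

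A bijection between the tiles of two m-tilings induces a bijection between the numbered sides of their tiles and frames. It is

- a *weak equivalence* if it exactly preserves the relation "lie in the same wall";
- a *strong equivalence* if it exactly preserves the relation "overlap in a segment of positive length".

For m = 1 these are mosaic equivalence and Reading's combinatorial equivalence.

**Theorem 1.** Let m, n ≥ 1. There is an explicit map $\gamma_m$ from Sₙ onto the set of strong classes of generic m-tilings of size n, such that

1. $\gamma_m(\pi)=\gamma_m(\pi')$ if and only if $\pi\equiv_{2m}\pi'$;
2. $\gamma_m(\pi)$ and $\gamma_m(\pi')$ are weakly equivalent if and only if $\pi\equiv_{2m-1}\pi'$.

Hence $\gamma_m$ induces bijections from 2m-clumped permutations to strong classes, and from (2m−1)-clumped permutations to weak classes.

The case m = 1 consists of the bijections of [R12] and [LR]. Our proof uses neither of them.

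For k ≥ 1, define the step set

$$\mathcal S_k=\{(u,v)\in\mathbb Z^2:\ |u+v|\le 1,\ v-u\le k\},$$

where each step with u + v = 0 comes in two colours. Call one copy of (0,0) *idle*. Call the other copy, and every step with v > u, *backward*. An *excursion* is a walk in ℕ² = {0,1,…}² from the origin to the origin.

**Theorem 2.** The number of k-clumped permutations in Sₙ with d descents equals the number of $\mathcal S_k$-excursions of length n − 1 with d backward steps.

**Theorem 3.** Fix k ≥ 1. Put $\nu_k=k(2k+1)$ for odd k and $\nu_k=(k+1)(2k+1)$ for even k. There is a constant $C_k>0$ such that the number $g_k(n)$ of k-clumped permutations in Sₙ satisfies

$$g_k(n)\sim C_k\left(\frac{2(k+1)^{k+1}}{k^k}\right)^{n} n^{-1-\pi/\theta_k},\qquad \theta_k=\arccos\frac{\nu_k-1}{\nu_k+1}.$$

For every k ≥ 2, the series $\sum_n g_k(n)t^n$ is not D-finite.

The first two columns below recover the known cases.

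| k | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| growth rate | 8 | 27/2 | 512/27 | 3125/128 |
| $\cos\theta_k$ | 1/2 | 7/8 | 10/11 | 22/23 |

**Theorem 4.** Fix k ≥ 1 and d ≥ 0. For all n ≥ 1, the number of k-clumped permutations in Sₙ with d descents is given by a polynomial in n of degree exactly (k+1)d. For k = 2 its leading coefficient is

$$\frac{2^{d+1}}{d!\,(d+1)!\,(d+2)!}.$$

The case k = 2 is Reading's conjecture.

**Sources of ideas.** Section 2 uses the encoding of Françon and Viennot [FV]. For rectangles, insertion along a staircase appears in [ITF] and [ACFF], and the latter relates it to [FV] and to quadrant walks. Our wall words extend the wall shuffles of [R12]. Lemma 8 adapts an ordering argument of Guibas and Yao [GY]. The passage from walks to asymptotics follows [BRS, FNS].

## 2. Histories

Read π from left to right. Just before $\pi_t$ is read, the unread values form $h_t$ maximal intervals, called *gaps*. Let $\pi_t$ lie in the $j_t$-th lowest gap. Put $L_t=1$ if $\pi_t-1$ occurs later in π, and $L_t=0$ otherwise. Define $R_t$ in the same way using $\pi_t+1$. Then

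$$h_1=1,\qquad h_{t+1}=h_t+L_t+R_t-1,\qquad 1\le j_t\le h_t,\qquad h_{n+1}=0.$$

A *history* is any sequence of n triples $(j_t,L_t,R_t)$, with $L_t,R_t\in\{0,1\}$, that satisfies these conditions.

Each history comes from exactly one permutation. To recover it, start with a single blank □, and at step t replace the $j_t$-th blank by $\square^{L_t}\,t\,\square^{R_t}$. The final word is π⁻¹.

Let (j,L,R) and (j′,L′,R′) be the triples at times t and t+1, and let c be the number of clumps of the pair $\pi_t,\pi_{t+1}$. After $\pi_t$ is read there are j − 1 + L gaps below it. We have

$$\text{for an ascent:}\qquad c=2i-1+L'-R,\quad\text{where } i=j'-j+1-L\ge1; \tag{1}$$

$$\text{for a descent:}\qquad c=2i-1+R'-L,\quad\text{where } i=j+L-j'\ge1. \tag{2}$$

Indeed, for an ascent, $\pi_{t+1}$ lies in the i-th gap above $\pi_t$. The unread values between the two entries form i − 1 + L′ clumps, and the read values form i − R clumps. Descents are symmetric.

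## 3. The geometry of generic tilings

Fix m ≥ 1. A *valley* of a staircase is a turn from S to E, and a *peak* is a turn from E to S. The reflex corners of a zigzag are the peaks of its lower path and the valleys of its upper path. The *SW end* of a horizontal or vertical segment is its left or bottom end. The other end is its *NE end*.

**Lemma 5.** A tiling is generic if and only if no point is a tip of two tiles.

*Proof.* A common tip is the NW tip of one tile and the SE tip of the other. Their sides leave it in all four directions, so two walls cross.

Conversely, suppose two walls cross at z. If z is on the boundary of the frame, it is a reflex corner of the frame, and the exterior occupies only the SW or the NE quadrant at z. So in all cases the NW and SE quadrants at z are corners of tiles, and z is a tip of both tiles. ∎

### Wall words

Let W be a wall of a generic tiling. Its *SW bank* consists of the upper sides of tiles and the lower sides of the frame that lie in W. Its *NE bank* consists of the other sides in W. Each bank subdivides W. The *marker* of a side is its SW end if it is in a SW bank, and its NE end otherwise.

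The marker of a side of the frame is a convex corner of the frame. The marker of a side of a tile is a tip or a reflex corner of that tile. A wall cannot continue past a convex corner of the frame or past a reflex corner of a tile. Therefore:

(∗) If the marker of a side is interior to its wall, then the side belongs to a tile and the marker is a tip of that tile.

Markers from the same bank are distinct. Markers from different banks could coincide only in the interior of W, which (∗) and Lemma 5 exclude. The *wall word* of W lists the sides in W in the order of their markers, from SW to NE.

The word begins with the first side of the SW bank and ends with the last side of the NE bank. A lower side of the frame can only be the first letter, and an upper side of the frame only the last.

**Lemma 6.** For generic tilings, a weak equivalence preserves the order of the sides along each bank. A bijection is a strong equivalence if and only if it is a weak equivalence that preserves all wall words.

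*Proof.* Let s and s′ be in the same bank. Consider the side adjacent to s, in its polygon, at the NE end of s, and the side adjacent to s′ at the SW end of s′. These two sides lie in the same wall exactly when s′ immediately follows s. This proves the first claim.

The subdivision points of the two banks are the interior markers, so they are distinct. Hence the sides in a wall form one connected component of the overlap relation, and every strong equivalence is weak.

Finally, given the order along each bank, the wall word records how the two sets of subdivision points interlace. This interlacing determines the overlaps and is determined by them. ∎

A *shelling* is an ordering of the tiles in which U precedes V ≠ U whenever a side of U precedes a side of V in some wall word.

### Stacking orders

An ordering U₁, …, Uₙ of the tiles is a *stacking order* if there are staircases Π₀, …, Πₙ such that

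- Π₀ is the lower path of the frame;
- $\Pi_{t-1}$ contains the lower path of $U_t$, and replacing that path by the upper path of $U_t$ gives $\Pi_t$.

The first t tiles then fill the region between Π₀ and $\Pi_t$, and Πₙ is the upper path of the frame.

Prolong each of these staircases by a ray arriving from the west and a ray leaving to the south. If it has v valleys, its maximal straight pieces, or *runs*, are $r_0,\dots,r_{2v+1}$. They are alternately horizontal and vertical.

The lower sides of $U_t$ lie in consecutive runs $r_{2j-1},\dots,r_{2j+2m-2}$ of $\Pi_{t-1}$, for some j with 1 ≤ j ≤ v − m + 1. Put L = 0 if the NW tip of $U_t$ is the top end of $r_{2j-1}$, and L = 1 otherwise. Put R = 0 if its SE tip is the right end of $r_{2j+2m-2}$, and R = 1 otherwise.

Adding $U_t$ changes the number of valleys by L + R − 1. This number starts at m and ends at m − 1. So the triples (j,L,R) form a history, with h = v − m + 1.

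The history determines the walls through the following **labelling rule**. Keep a list $(w_0,w_1,\dots)$ of distinct labels, one for each run. Initially there are 2m + 2 labels, and the lower sides of the frame receive $w_1,\dots,w_{2m}$. At a step (j,L,R), do the following.

1. Give the lower sides of the tile the labels $w_{2j-1},\dots,w_{2j+2m-2}$.
2. If L = 0, give upper side 1 the label $w_{2j-2}$. If R = 0, give upper side 2m the label $w_{2j+2m-1}$. *Create* new labels for all other upper sides.
3. Call $w_{2j-2+L},\dots,w_{2j+2m-1-R}$ the *input window*. Keep its two end entries, *delete* its inner entries, and put the created labels in their place, in order. The resulting block, of length 2m + L + R, is the *output window*.

The final list has 2m entries, which we give to the upper sides of the frame. The first and last entries of the list are never deleted. The labels on a tile are exactly the entries of its two windows, each used once.

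**Lemma 7.** For a stacking order of a generic tiling, two sides lie in the same wall if and only if they receive the same label.

*Proof.* The rule follows the runs. A created label names a run that is a side of the new tile. A run whose label is kept is unchanged, shortened or lengthened. So sides with the same label lie in one wall.

For the converse, consider the first side to receive a given label. It belongs to a SW bank, and its SW end is one of the following:

- a convex corner of the frame, if the label is initial;
- a reflex corner of a tile;
- a tip in the interior of a perpendicular wall, arising from L = 1 or R = 1.

In each case the wall ends there, in the last case by genericity. So this side is the first side of the SW bank of its wall. A wall has only one such side, and therefore only one label. ∎

**Lemma 8.** Every generic tiling has a shelling, and every shelling is a stacking order.

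*Proof.* Order the plane coordinatewise. In each tile U choose a curve $C_U$ that joins the tips through the interior of U and is the graph of a continuous decreasing function. For example, in coordinates rotated by 45°, average the two boundary paths and move the result slightly towards the chord. By Lemma 5 the curves are pairwise disjoint. Every point of the upper path of U is ≥ some point of $C_U$, and every point of the lower path is ≤ some point of $C_U$.

Suppose a side of U precedes a side of V in a wall word. The first marker is a tip of U or the SW end of the wall, so it lies on the upper path of U. Likewise the second marker lies on the lower path of V. Thus some point of $C_U$ is ≤ some point of $C_V$.

Write D(C) for the set of points that are ≤ some point of C. We claim that every nonempty subfamily of the curves contains a curve C such that D(C) meets no other curve of the subfamily. Removing such curves one at a time then produces a shelling.

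Call a curve *exposed* if no other curve of the subfamily has a point ≤ its left endpoint. The curve containing the lexicographically least point is exposed. Choose an exposed curve C whose left endpoint is as far right as possible.

Suppose D(C) meets the other curves, and let z ∈ C′ be the lexicographically least point of that intersection. Since C is exposed, z is strictly to the right of the left endpoint of C. Hence z lies strictly below C. By minimality, z is the left endpoint of C′, and no third curve has a point ≤ z. The curve C has no such point either, because it decreases and passes above z. So C′ is exposed, contrary to the choice of C. This proves the claim.

Now let U₁, …, Uₙ be a shelling, and suppose $\Pi_{t-1}$ has been constructed. If an upper side of a tile V overlaps a lower side of $U_t$, its marker comes first, so V precedes $U_t$. Hence, at all but finitely many points z of the lower path of $U_t$, the points just southwest of z lie in an earlier tile or below Π₀. The points just northeast of z are interior to $U_t$, and so lie above $\Pi_{t-1}$. Therefore $z\in\Pi_{t-1}$. So $\Pi_{t-1}$ contains the whole lower path of $U_t$, and the induction continues. ∎

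**Lemma 9.** Every history is the history of a shelling of a generic m-tiling.

*Proof.* Start with any staircase Π₀ with directions (SE)ᵐ. Given $\Pi_{t-1}$ and the triple (j,L,R), choose the NW tip of $U_t$ on $r_{2j-1}$ as follows.

- If L = 0, take the NE end of the run.
- If L = 1, take an interior point of the run that lies beyond all corners of earlier tiles on the run, other than its NE end.

Choose the SE tip on $r_{2j+2m-2}$ in the same way, using R. The lower path of $U_t$ is the part of $\Pi_{t-1}$ between the tips. For the upper path, take a staircase (ES)ᵐ whose turns are all very close to the NE corner of the rectangle spanned by the tips. It meets $\Pi_{t-1}$ only at the tips.

The last triple is (1,0,0). So Πₙ is the upper path of Uₙ, with its first and last sides prolonged to the endpoints of Π₀. Thus Π₀ and Πₙ bound an m-zigzag, and we have an m-tiling with a stacking order that has the given history.

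*The tiling is generic.* Each peak of a staircase $\Pi_s$ is a peak of $\Pi_{s-1}$ or lies strictly above $\Pi_{s-1}$. The tips of $U_t$ lie on $\Pi_t$ and are not peaks of it, so they are never peaks later. Each tip of a later tile is either a peak of the current staircase or not a corner of any earlier tile. So no two tiles share a tip, and Lemma 5 applies.

*The order is a shelling.* By Lemma 7 it suffices to follow one label. We show by induction that, while the label is in the list, the markers placed so far on its wall lie strictly before the NE end of its run. This holds when the label first appears.

Suppose a side of a new tile receives the label. If the run is lengthened or deleted, the new marker is the old NE end of the run. If the run is shortened, it keeps its NE end, and the new marker is a tip chosen beyond the earlier corners. In each case the new marker comes after all earlier ones, and the inductive statement persists. So the markers on each wall appear in the order of the tiles. ∎

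## 4. Proof of Theorem 1

For π ∈ Sₙ, use Lemma 9 to choose a generic m-tiling T(π), together with a shelling whose history is that of π. By Lemma 7, π determines which sides share a wall. It also determines the wall words, since these list the tiles in shelling order. By Lemma 6, the strong class of T(π) depends only on π.

Define $\gamma_m(\pi)$ to be this class. By Lemma 8, $\gamma_m$ is surjective. It remains to determine when two permutations give equivalent tilings.

**Lemma 10.** If the order-preserving bijection from the tiles of T(π) to those of T(π′) is a weak equivalence, then π = π′.

*Proof.* Identify labels with walls. The two initial lists correspond, because their entries are the walls of specified sides of the frames.

Suppose the lists correspond before step t. The position in the list of the wall containing lower side 1 of the t-th tile determines j. We have L = 0 exactly when upper side 1 lies in $w_{2j-2}$, and R = 0 exactly when upper side 2m lies in $w_{2j+2m-1}$. So the t-th triples agree, and the new lists correspond. By induction the histories are equal. ∎

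**Lemma 11.** Let U and V be the tiles in positions t and t+1 of T(π). Let c be the number of clumps of the pair $\pi_t,\pi_{t+1}$, and let $\pi^*$ be π with these entries swapped.

(a) Exactly max(0, 2m + 1 − c) walls contain both a side of U and a side of V.

(b) The bijection $T(\pi)\to T(\pi^*)$ that exchanges positions t and t+1 is a weak equivalence if c ≥ 2m. It is a strong equivalence if c ≥ 2m + 1.

(c) If c ≤ 2m − 1, then φ(U) precedes φ(V) for every weak equivalence φ: T(π) → T(π′).

*Proof.* Complementing the values of π reverses the lists and exchanges L with R, and the labelling rule respects this symmetry. So we may assume $\pi_t<\pi_{t+1}$ and use the notation of (1).

In the list after step t, let the output window of U occupy positions [α, β], and let the input window of V occupy [α′, β′]. Since j′ = j − 1 + L + i,

$$\alpha=2j-2+L,\qquad \beta=2j+2m-3+2L+R,$$

$$\alpha'=2j-4+2L+2i+L',\qquad \beta'=2j+2m-3+2L+2i-R'.$$

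Therefore

$$\alpha'-\alpha=2i-2+L+L'\ge0,\qquad \beta'-\beta=2i-R-R'\ge 0,\qquad \beta-\alpha'+1=2m+1-c .$$

(a) The labels common to U and V are those in both windows. They occupy the positions [α′, β], which gives the stated number.

(b) Since c ≥ 2, some value between $\pi_t$ and $\pi_{t+1}$ is read before time t. So the two entries lie in different gaps at that time. The history of $\pi^*$ therefore has the triples

$$(j'-(L+R-1),\,L',R'),\qquad (j,L,R)$$

at times t and t+1, and agrees with that of π elsewhere.

The two windows share at most one entry. Such an entry is an end entry of each window, so both steps keep it, and the two replacements commute. The step of U changes the length of the list by 2(L + R − 1), so performing the replacements in the opposite order gives exactly the displayed triples.

Thus corresponding sides receive the same labels, and Lemma 7 gives a weak equivalence. If c ≥ 2m + 1, then U and V share no wall, so no wall word changes. The equivalence is then strong by Lemma 6.

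(c) Here α′ < β. There are three cases.

- If α < α′, position α′ is inner in the output window of U.
- If β < β′, position β is inner in the input window of V.
- Otherwise the windows coincide. Then i = R = 1, so they have at least 2m + 1 ≥ 3 entries, and hence an inner entry.

So some common wall W is created by U or deleted by V. In the first case U owns the first letter of the wall word, which is the first side of the SW bank. In the second case V owns the last letter, which is the last side of the NE bank.

By Lemma 6, φ preserves these positions in the banks. So φ(U) owns the first letter, or φ(V) owns the last letter, of a wall word in which both occur. Hence φ(U) precedes φ(V). ∎

Part (b) proves both "if" statements of Theorem 1.

Conversely, let φ: T(π) → T(π′) be a weak or a strong equivalence, and put k = 2m − 1 or k = 2m accordingly. We prove $\pi\equiv_k\pi'$ by induction on the number of pairs of tiles whose order φ reverses. If there is no such pair, Lemma 10 gives π = π′.

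Otherwise φ reverses two consecutive tiles U and V. In the weak case, c ≥ 2m by (c). In the strong case φ preserves wall words, so U and V share no wall, and c ≥ 2m + 1 by (a). In both cases c > k, so $\pi^*\equiv_k\pi$.

By (b), φ induces an equivalence $T(\pi^*)\to T(\pi')$ of the same kind, and it reverses one pair fewer. By induction $\pi^*\equiv_k\pi'$. This proves statements 1 and 2. The bijections follow because each $\equiv_k$-class contains exactly one k-clumped permutation. ∎

## 5. Proof of Theorem 2

The clump condition couples consecutive steps of a history. We remove the coupling by a matrix identity.

Let m = ⌈k/2⌉. For a history put $a_t=j_t-1$ and $b_t=h_t-j_t$. A history is then the same as a sequence of points $(a_t,b_t)\in\mathbb N^2$ and bits $L_t,R_t$ such that $a_1=b_1=0$, $a_n=b_n=L_n=R_n=0$, and

$$(a_{t+1},b_{t+1})=(a_t+L_t,\ b_t+R_t)+(-i_t,\ i_t-1)$$

for some integers $i_t$. By (2), position t is a descent exactly when $i_t\ge1$. The permutation is k-clumped exactly when

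$$2i_t-1+R_{t+1}-L_t\le k\qquad\text{for all } t<n,$$

the inequality being automatic for $i_t\le 0$. This condition says $i_t\le m$, with two exceptions:

- if k is even and $(L_t,R_{t+1})=(1,0)$, then $i_t=m+1$ is also allowed;
- if k is odd and $(L_t,R_{t+1})=(0,1)$, then $i_t=m$ is forbidden.

For a formal sum $F=\sum f_{(u,v)}x^uy^v$, let [F] be the matrix indexed by ℕ² whose (p,p′) entry is $f_{p'-p}$. All matrices below have finitely many nonzero entries in each row, so their products are defined and associative. Let $q_i=q$ for i ≥ 1 and $q_i=1$ for i ≤ 0. Put

$$G=\sum_{i\le m}q_i\,x^{-i}y^{i-1},\qquad X=[x],\qquad Y=[y],\qquad Z=[x^{-m}y^m].$$

Adding (1,0) or (0,1) never leaves ℕ², so X[F] = [xF] and Y[F] = [yF] for every F. Also YZ = ZY, since both send (a,b) to (a − m, b + m + 1) precisely when a ≥ m.

Passing from $(a_t,b_t+R_t)$ to $(a_{t+1},b_{t+1}+R_{t+1})$ means choosing $L_t$, $i_t$ and $R_{t+1}$. With weight q per descent, the transfer matrix is

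$$M=(I+X)[G](I+Y)+(-1)^kqZ .$$

The last term accounts for the exceptions. Each of them is a descent, has total displacement (−m, m), and is possible exactly when $a_t\ge m$.

The choice of $R_1$ contributes an initial factor I + Y. So the descent polynomial of the k-clumped permutations in Sₙ is the (origin, origin) entry of $(I+Y)M^{n-1}$.

Since Y commutes with Z, we have

$$(I+Y)M=N(I+Y),\qquad\text{where}\quad N=\big[(1+x)(1+y)G+(-1)^kq\,x^{-m}y^m\big].$$

Hence $(I+Y)M^{n-1}=N^{n-1}(I+Y)$. The column of Y indexed by the origin is zero. So the descent polynomial is the (origin, origin) entry of $N^{n-1}$.

Expanding the sum that defines N gives the following weighted steps.

- The steps (−i, i−1) and (1−i, i) have weight $q_i$ for i ≤ m, that is, for 2i − 1 ≤ k.
- The step (−i, i) has weight $q_i+q_{i+1}$ for i < m. This is 2 for i < 0, it is 1 + q for i = 0, and it is 2q for i > 0.
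- The step (−m, m) has weight $q+(-1)^kq$. This is 2q if 2m ≤ k, and 0 otherwise.

These are exactly the steps of $\mathcal S_k$, with weight q on each backward step. ∎

*Remark.* For k = 3 and n ≤ 8, Theorem 2 gives 1, 2, 6, 24, 120, 712, 4824, 36320. The last two values correct the values 4804 and 35676 listed in [R12, Section 2]. As a direct check, the descents 61, 72 and 71 have at least four clumps in 48, 48 and 120 permutations of S₇ respectively. These three sets are disjoint, and 5040 − 216 = 4824.

## 6. Proof of Theorem 3

We use two published results.

**(DW)** [DW, Theorems 1 and 6, Example 2]. Consider a random walk on ℤ² with independent, identically distributed, centred steps. Suppose that the steps have all moments finite, that their coordinates have correlation −cos θ with 0 < θ < π, and that (0,0), (±1,0) and (0,±1) have positive probability. Then the probability that the first ℓ steps form an excursion is asymptotic to $C\ell^{-1-\pi/\theta}$ for some C > 0.

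Here the five listed steps ensure strong aperiodicity. They also ensure that the two harmonic functions in [DW] are positive at the starting point.

**(BRS)** [BRS, Theorem 3]. If an integer sequence is asymptotic to $C\mu^nn^{\lambda}$ with C > 0 and λ irrational, then its generating function is not D-finite.

For a step (u,v) put D = u − v and H = u + v. For each integer D ≥ −k, the set $\mathcal S_k$ has exactly two steps with that value of D. They both have H = 0 if D is even, and they have H = ±1 if D is odd.

Let s = k/(k+1), and give each step the probability $\tfrac12(1-s)s^{D+k}$. The values of D along an excursion sum to zero. So every excursion of length ℓ has probability $\mu^{-\ell}$, where

$$\mu=\frac{2}{(1-s)s^k}=\frac{2(k+1)^{k+1}}{k^k}.$$

The variable D + k is geometric, with mean k and variance k(k+1). Also E[H | D] = 0. So the steps are centred, all their moments are finite, and D and H are uncorrelated.

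The variance of H is the probability that D is odd. This is k/(2k+1) for even k and (k+1)/(2k+1) for odd k. In both cases $\operatorname{Var}D/\operatorname{Var}H=\nu_k$. The correlation of u = (H+D)/2 and v = (H−D)/2 is therefore

$$\frac{\operatorname{Var}H-\operatorname{Var}D}{\operatorname{Var}H+\operatorname{Var}D}=-\frac{\nu_k-1}{\nu_k+1}=-\cos\theta_k .$$

The five steps required by (DW) belong to $\mathcal S_k$. Theorem 2 and (DW) now give the asymptotic formula.

For k ≥ 2, the number $\cos\theta_k$ is rational and lies in [7/8, 1). By Niven's theorem [N], the only rational cosines of rational multiples of π are 0, ±1/2 and ±1. Hence $\pi/\theta_k$ is irrational, and (BRS) applies. ∎

## 7. Proof of Theorem 4

Let $e_\ell$ be the number of $\mathcal S_k$-excursions of length ℓ with d backward steps and no idle step. Deleting the idle steps in Theorem 2 shows that, for every n ≥ 1, the number of k-clumped permutations in Sₙ with d descents is

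$$\sum_{\ell}e_\ell\binom{n-1}{\ell}. \tag{3}$$

In an excursion counted by $e_\ell$, the d backward steps have D ≥ −k, and the other ℓ − d steps have D ≥ 1. The values of D sum to zero, so ℓ ≤ (k+1)d. Equality holds exactly when every backward step has D = −k and every other step is (1,0) or (0,−1).

Equality is attained. Take ⌈k/2⌉ steps (1,0), then the step (−⌈k/2⌉, ⌊k/2⌋), then ⌊k/2⌋ steps (0,−1), and repeat this d times. So (3) is a polynomial in n of degree exactly (k+1)d, with leading coefficient $e_{(k+1)d}/((k+1)d)!$.

For k = 2, the excursions counted by $e_{3d}$ use each of the steps (1,0), (−1,1) and (0,−1) exactly d times, with two colours for (−1,1). Such a walk stays in ℕ² exactly when, in every prefix, the numbers of steps of these three kinds are weakly decreasing. Ignoring colours, these words encode the standard Young tableaux of shape (d,d,d). The hook length formula gives

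$$e_{3d}=2^d\cdot\frac{2\,(3d)!}{d!\,(d+1)!\,(d+2)!}.$$

Dividing by (3d)! gives the stated leading coefficient. ∎
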